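# Motivic Euler characteristics of moduli spaces of curves by a sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergström, Canning, Petersen and Schmitt determined the equivariant motivic Euler characteristic of $M_{g,n}$ for ten pairs $(g,n)$ with $4\le g\le 6$. Their proof rests on rank computations in tautological rings, some lasting months, and on an unpublished point count over $\mathbf F_4$. We replace both by arguments that can be checked by hand: a sieve for the leading coefficients, and a vanishing statement for complex conjugation. The Getzler–Kapranov recursion and the censuses over $\mathbf F_2$ and $\mathbf F_3$ are still used.

## 1. Introduction

### 1.1. Motivic Euler characteristics

Write $\chi_c$ for the compactly supported Euler characteristic in the Grothendieck group of $\ell$-adic Galois representations, and $\mathsf L$ for the class of $\mathbf Q_\ell(-1)$. For the symplectic local system $\mathbb V_\lambda$ on $M_g$, put $e_\lambda=\chi_c(M_g,\mathbb V_\lambda)$.

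If $|\lambda|=n$, the coefficient of $s_{\lambda'}$ in $\chi_c^{S_n}(M_{g,n})$ is $(-1)^ne_\lambda$ plus an explicit $\mathbf Z[\mathsf L]$-combination of the classes $e_\kappa$ with $|\kappa|<n$ [Ge]. So it is equivalent to compute the $e_\lambda$.

### 1.2. Results

In these terms, the main theorem of [BCPS] reads as follows.

**Theorem 1.1.** *For $g=4$ and $4\le|\lambda|\le7$, the $e_\lambda$ are as listed in* [BCPS, Table 3]. *For $g=5$,*
$$\begin{aligned}
e_0&=\mathsf L^{12}+\mathsf L^{11}+\mathsf L^{10}-\mathsf L^8+1, \qquad e_1=-\mathsf L^{11}+\mathsf L^9-\mathsf L^8+\mathsf L^4,\\
e_2&=\mathsf L^9-\mathsf L^7+\mathsf L^4,\qquad e_3=-\mathsf L^6-2\mathsf L^4+3\mathsf L^2,\\
e_{11}&=\mathsf L^{12}+\mathsf L^{11}-2\mathsf L^{10}-\mathsf L^9+\mathsf L^8-\mathsf L^4-\mathsf L^3+\mathsf L^2+2\mathsf L+1,\\
e_{21}&=\mathsf L^{11}+2\mathsf L^{10}-3\mathsf L^9+\mathsf L^8-\mathsf L^7+4\mathsf L^5-4\mathsf L^4+\mathsf L^3-4\mathsf L-1,\\
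e_{111}&=-\mathsf L^{13}-\mathsf L^{12}+3\mathsf L^{10}-\mathsf L^9-\mathsf L^7+3\mathsf L^5-2\mathsf L^4+2\mathsf L^3-\mathsf L^2-2\mathsf L+1.
\end{aligned}$$
*For $g=6$,*
$$\begin{aligned}
e_0&=\mathsf L^{15}+\mathsf L^{14}+2\mathsf L^{13}+\mathsf L^{12}-\mathsf L^{10}+\mathsf L^3-1,\\
e_1&=-\mathsf L^{14}-\mathsf L^{13}+\mathsf L^{12}+2\mathsf L^{11}-\mathsf L^{10}-2\mathsf L^5-\mathsf L^3+\mathsf L^2+2\mathsf L.
\end{aligned}$$

We deduce it from two statements, both proved without a computer.

**Theorem 1.2.** *Let $q\to\infty$ through powers of a large prime. For $g=5,6$, the formulas above give the trace of Frobenius on $e_\lambda$ up to $o(q^a)$. Here $a=8,9,9,10$ for $g=5$ and $|\lambda|=0,1,2,3$, and $a=10,11$ for $g=6$ and $|\lambda|=0,1$.*

**Proposition 1.3.** *If $g\ge2$ and $|\lambda|$ is odd, complex conjugation has trace zero on $e_\lambda$.*

### 1.3. Methods

As in [BCPS], we interpolate a palindromic polynomial. We keep two routine evaluations from that paper.

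- **(A)** The Getzler–Kapranov formula [GK], applied to the stated formulas and the previously known smaller cases, returns palindromic polynomials in $\mathsf L$.
- **(B)** The stated formulas have the ranks given by Gorsky's formula [Go]. Their Frobenius traces agree with the censuses over $\mathbf F_2$ [X, D, HKL] and, for $g=4$, over $\mathbf F_3$ [BFP].

These are finite machine evaluations, and we have not rerun them. They are reported in [BCPS]; for $M_5$ and $M_{5,1}$ over $\mathbf F_2$ see the remark in §3.3 there, and for $M_6$ see [HKL]. So the proof of Theorem 1.1 remains computer-assisted to this extent.

The strata algebra, Pixton's relations, the intersection pairings and the count over $\mathbf F_4$ all disappear. The gain is in what must be verified, not in page count.

Sieving out singular curves with the inverse zeta function goes back to [B1, VW]. It was applied to unmarked trigonal curves of genus five in [W], and combined with Poincaré duality in genus four in [BFP], which is the closest earlier work. Our Euler products are those of [P, BK]. The cancellation in Lemma 3.1 is the arithmetic form of the one in the Vassiliev–Gorinov method [T].

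## 2. Interpolation

### 2.1. Complex conjugation

*Proof of Proposition 1.3.* Push $\mathbb V_\lambda$ forward to the coarse moduli space. By the Lefschetz formula for an involution, the trace is the integral of the stalkwise trace over the real points, with respect to the compactly supported Euler characteristic.

The trace at $[C]$ is the average of $\operatorname{Tr}(\tau\mid\mathbb V_\lambda)$ over the antiholomorphic automorphisms $\tau$ of $C$. Such a $\tau$ exchanges the Hodge types $(i,j)$ and $(j,i)$. These are distinct because $i+j=|\lambda|$ is odd, so $\tau$ has trace zero. ∎

### 2.2. Leading terms in genus four

**Lemma 2.1.** *Let $g=4$ and $4\le n=|\lambda|\le7$. Then $e_\lambda$ has weights at most $16+n$. For even $n$, its part of weight $16+n$ is $\mathsf L^{11}$ if $\lambda=(2,2,1,1)$, and zero otherwise.*

*Proof.* The groups $H^0(M_4,\mathbb V_\lambda)$ and $H^1(M_4,\mathbb V_\lambda)$ vanish [H]. Duality and Deligne's bounds give the first claim. They also show that the part of weight $16+n$ is dual to $W_{n+2}H^2(M_4,\mathbb V_\lambda)$.

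For $n\le6$ this group is tautological, because $H^\bullet(\overline M_{4,n})$ is [CL, Theorem 1.4]. By [PTY, Theorem 10.1], the only nonzero tautological group on $M_4$ with $|\lambda|\ge4$ is $R^4(M_4,\mathbb V_{2211})$, which has rank one. It survives in $H^2$, since it pairs nontrivially with itself into $R^2(M_4)\subset H^4(M_4)$. ∎

### 2.3. Proof of Theorem 1.1, assuming Theorem 1.2

The cohomology of $\overline M_{g,n}$ is of Tate type for $g\ge3$ and $2g+n\le14$ [CL, Theorem 1.4]. This covers all our pairs except $(4,7)$, where we argue as in [BCPS]. The pure cohomology of $M_{4,7}$ is algebraic, by the Chow–Künneth generation property [CL, Lemma 9.11], [CLP, Lemma 4.3]. The rest of $H^\bullet(\overline M_{4,7})$ comes from the normalized boundary divisors, which are of Tate type [CL, CLP].

We induct on $g$ and then on $n=|\lambda|$. Let $\Delta$ be $e_\lambda$ minus the stated formula. By induction, $\pm\Delta$ is also the error in one coefficient of $\chi_c^{S_n}(\overline M_{g,n})$. Poincaré duality and (A) then show that $\Delta$ is a polynomial with
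$$\Delta(\mathsf L)=\mathsf L^d\Delta(\mathsf L^{-1}),\qquad d=3g-3+n.$$
If $\Delta\ne0$, it has $2\deg\Delta-d$ nonzero roots. The genus four formulas visibly agree with Lemma 2.1. Together with Theorem 1.2, this gives the following bounds.

| $g,n$ | 4,4 | 4,5 | 4,6 | 4,7 | 5,0 | 5,1 | 5,2 | 5,3 | 6,0 | 6,1 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\deg\Delta\le$ | 9 | 10 | 10 | 11 | 7 | 8 | 8 | 9 | 9 | 10 |
| nonzero roots $\le$ | 5 | 6 | 5 | 6 | 2 | 3 | 2 | 3 | 3 | 4 |

By (B) and the symmetry, $\Delta$ has the roots $1,1,2,\frac12$, and also $3,\frac13$ if $g=4$.

For odd $n$ it has the further root $-1$. Indeed, complex conjugation has trace $-1$ on $\mathsf L$ and trace $0$ on the class $S[12]$ that appears for $n=7$. Every stated formula of odd weight vanishes under this substitution, so Proposition 1.3 applies.

In every column there are too many roots. Hence $\Delta=0$. ∎

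## 3. The sieve

### 3.1. Conventions

Put $t=1/q$. A variety stands for its virtual Frobenius module, so that $\mathbf P^1=q+1$. We work with symmetric functions of degree at most $3$ in genus five, and at most $1$ in genus six.

For a series $F$, let $F^X=\operatorname{Exp}(X\operatorname{Log}F)$. If $X$ is a variety, this is the product of $p_{\deg x}\circ F$ over its closed points. Put $H=1+u=1+s_1+s_2+s_3$. The expansions below follow from $H^X=\sum s_\lambda[X]s_\lambda$ and the usual plethystic rules. For instance, if $a$ is a power of $t$, then
$$\operatorname{Log}(1+au)=as_1+(a-a^2)(s_2+s_3)-(a^2-a^3)s_{21}.$$

For a curve $C$ put $\langle C\rangle=H^{C-\mathbf P^1}$. If $C$ is smooth, then
$$\langle C\rangle=1-\mathbb V_1s_1+(\mathbb V_{11}+q)s_2+\mathbb V_2s_{11}-(\mathbb V_{111}+q\mathbb V_1)s_3-(\mathbb V_{21}+q\mathbb V_1)s_{21}-\mathbb V_3s_{111}.$$
The *mass* of a locus in $M_g$ is $q^{3-3g}\sum\langle C\rangle/\#\operatorname{Aut}C$. Theorem 1.2 amounts to the formulas
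$$\operatorname{mass}M_6\equiv1+t+2t^2+t^3-t^5+(t+t^2-t^3-2t^4)s_1,\tag{1}$$
$$\begin{aligned}\operatorname{mass}M_5\equiv{}&1+t+t^2-t^4+(t-t^3)s_1+(q+2+2t-2t^2-2t^3)s_2\\&+t^3s_{11}+(q+2-4t^2)s_3+(1-t-3t^2)s_{21}.\end{aligned}\tag{2}$$
An identity holds *to order $m$* if its error in degree $n$ is $o(t^{m-n})$. We need (1) and (2) to order $5$, except that order $4$ suffices for (2) in degrees $0$ and $1$.

For a finite reduced scheme $Z$ with $r$ closed points, let $\mu(Z)=(-1)^r$. The sum of $\mu(Z)$ over all $Z\subset X$ of degree $k$ is $(-1)^k\Lambda^kX$. For reduced $C$,
$$1_{C\text{ smooth}}\,H^C=\sum_{Z\subset\operatorname{Sing}C}\ \sum_{P\subset C}\mu(Z)\,u_P,\qquad u_P=\prod_{x\in P}p_{\deg x}\circ u.\tag{3}$$

We average (3) over a vector space $U$ of equations $f$. The *order* of a family of triples $(f,Z,P)$ is $\dim U+\deg P$ minus its dimension. When we work to order $m$, families of order greater than $m$ with bounded weights are negligible.

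**Lemma 3.1.** *Consider an irreducible family of order $m$, with its points labelled. If it is stable under a transposition of two points of $Z$, then it too is negligible.*

*Proof.* Up to a fixed sign, $\mu(Z)$ is the sign of Frobenius on $Z$. The leading Lang–Weil terms therefore cancel in pairs. ∎

### 3.2. Curves on surfaces

We need the following linear systems, each to the indicated order $m$. On a Hirzebruch surface $\mathbb F_i$, $E$ is a minimal section and $F$ a fibre. The del Pezzo surfaces have du Val singularities of total Milnor number $\nu$.

| $S$ | $\mathbb F_1$ | $\mathbb F_0$ | $\mathbb F_2$ | $\mathbf P^2$ | quintic del Pezzo |
|---|---|---|---|---|---|
| $\mathcal L$ | $3E+5F$ | $3E+4F$ | $3E+7F$ | $\mathcal O(5)$ | $-2K_S$ |
| genus | 5 | 6 | 6 | 6 | 6 |
| $m$ | 4 | 3 | 2 | 2 | $5-\nu$ |

Let $Y=\operatorname{Sing}S$. For $X\subset S$, put
$$\mathcal E(X)=\big(1-t^3+(t-t^3)u\big)^{X\smallsetminus Y}(1-t)^{X\cap Y}.$$
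Call a smooth rational curve $D\subset S$ *short* if $\mathcal L\cdot D\le6$. Let $C$ be the zero scheme of a random section of $\mathcal L$, and define
$$\mathcal T(D)=\mathbb E\big[1_{C\text{ smooth along }D}\,H^{C\cap D}\big],\qquad\rho_D=\mathcal T(D)/\mathcal E(D)-1.$$

**Proposition 3.2.** *To order $m$,*
$$\mathbb E\big[1_{C\text{ smooth}}H^C\big]\equiv\mathcal E(S)\Big(1+\sum_{D\text{ short}}\rho_D\Big),$$
*where $D$ is defined over $\mathbf F_q$. For the smooth del Pezzo surface, both sides are averaged over its $S_5$-twists, and $-t^4s_1$ is added on the right.*

*Proof.* Put $k=\min(m,4)$ and truncate (3) at $\deg Z\le k$. The conditions in (3) say that $C$ contains a finite scheme $W$: the union of $P$, of $Z\cap Y$, and of the double points at $Z\smallsetminus Y$. This has probability $t^{\deg W}q^{h(W)}$, where $h(W)=h^1(I_W\otimes\mathcal L)$ counts the relations among the conditions.

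*Reduced curves.* Integral curves $B$ of geometric genus $\gamma$ with $K_S\cdot B<0$ move in families of dimension at most $-K_S\cdot B+\gamma-1$. So curves with delta invariant $\delta$ have codimension at least $\delta$. The only exception is $C\supset E$ on $\mathbb F_2$, which has codimension $2$ and generically three nodes.

Now compute the intersection numbers of complementary subcurves. On a del Pezzo surface, a subcurve of degree $e$ and arithmetic genus $p$ meets the rest in $e+2-2p$ points, and $p\le0$ if $e\le4$. On $\mathbb F_1$ and $\mathbb F_2$, the numbers for $bF$ and $E+bF$ are $3b$ and $3+b$. On $\mathbb F_0$ they are $3b$ and $4+b$, and on $\mathbf P^2$ they are at least $4$. Hence, up to codimension $m$, there are two types:

1. $C=D+R$, with $R$ integral and $D$ short or empty;
2. when $m=5$, two hyperplane sections, or $\ell+\ell'+R$ with $\ell,\ell'$ incident lines.

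Suppose that $W$ lies on a curve of type 1 in this range. By Serre duality on $C$, a relation is a map $\sigma\colon I_{W/C}\to K_S|_C$. At a singular point of $C$, the fractional ideal $(\mathcal O:\mathfrak m)$ lies in the normalization. So on the normalization of $R$, the map $\sigma$ has at most $\deg P+\sum_{x\in Z\smallsetminus Y}\operatorname{mult}_xR$ poles.

This number is less than $-K_S\cdot R$. The closest cases are $9<10$ on a del Pezzo surface and $11<13$ on $\mathbb F_1$. Thus $\sigma|_R=0$, and every relation lives on $W\cap D$. No relation lives on the intersection of two short curves. Writing $W_D$ for the part of $W$ supported on $D$, we get
$$q^{h(W)}=1+\sum_D\big(q^{h(W_D)}-1\big).\tag{4}$$

On the smooth del Pezzo surface, $H^0(T_S|_C)=0$, because $H^1(T_S(2K_S))$ is dual to $H^1(T_S)=0$. So the nodal curves modulo $S_5$ map étale and birationally to $\overline M_6$, hence by an open immersion. After averaging over twists, Lemma 3.1 therefore applies whenever $Z$ contains two parallel edges of the dual graph, or two loops at one vertex.

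*Nonreduced curves.* Let $B$ be the support of the multiple components. Call $B$ *thin* if it is irreducible with $\mathcal L\cdot B\le3$. Counting sections of $\mathcal L(-2B)$ gives the following.

- Thin $B$ occur in codimension $7$ on $\mathbb F_0$, on $\mathbb F_1$ and for $\nu=0$. The codimension is at least $6$ on $\mathbb F_2$ and for $\nu=1$, and at least $5$ otherwise. It is always at least $m+2$.
- Other $B$ occur in codimension at least $m+k$. Equality requires $k=4$ and $B$ of degree two on a del Pezzo surface.

On singular del Pezzo surfaces one can use here that a Weil divisor of even degree $0<r<10$ has at most $r+\max(0,r-5)$ independent sections, by restriction to a hyperplane.

Each point of $Z$ on $B$ lowers the order by at most one. If $k=4$ and $B$ is thin, a point of $Z$ off $B$ is an extra condition, since $\mathcal L(-2B)$ is generated off $B$. So, unless $B$ is thin and $Z\subset B$, the order is at least $m$. Equality requires two points moving freely on one component, and then Lemma 3.1 applies. The section $f=0$ is negligible as well.

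Now let $B$ be thin and $Z\subset B$. Then (4) holds whenever $P\smallsetminus B$ imposes independent conditions on $\mathcal L(-2B)$. On a del Pezzo surface this is automatic. On $\mathbb F_1$, failure forces a further component, so the order is at least $8-4$ and Lemma 3.1 applies. On $\mathbb F_0$ and $\mathbb F_2$ the order already exceeds $m$.

*Conclusion.* The truncation is harmless. Reduced curves with more than $k$ singular points are negligible, by their codimension or by Lemma 3.1. For thin $B$ and $k\ge2$, the sum of $\mu(Z)$ over $Z\subset B$ is $1-(q+1)+q=0$; for $k=1$ these curves are negligible.

Substitute (4) and remove the truncation in the same way. The result is
$$\mathcal E(S)+\sum_D\big(\mathcal T(D)-\mathcal E(D)\big)\,\mathcal E(S\smallsetminus D),$$
which is the stated formula.

It remains to correct for the failure of (4) on curves of type 2. By Lemma 3.1, only subsets of a *triangle* matter: the point $\ell\cap\ell'$ together with one more point on each line. Formula (4) holds for proper subsets. For the whole triangle its right side is too small by a factor of size $q$, so we add the triangle's full contribution.

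Let $\epsilon=\pm1$ be the sign of Frobenius on $\{\ell,\ell'\}$. Then $\mu(Z)=-\epsilon$, and the contribution is the average of $-\epsilon t^5H^{(2+\epsilon)q}$. This is $-t^4s_1$. ∎

### 3.3. The local corrections

Let $b=\mathcal L\cdot D$. Then $\mathcal T(D)$ is $t^{b+1}$ times a sum over the nonzero binary forms of degree $b$ that do not vanish on $Y$. Each simple zero contributes $H$, and each multiple zero contributes $(1-t)H$. For example, if $b=2$ and $D\cap Y=\emptyset$, then
$$\mathcal T(D)=(1-t)\big(s_2[H]+t\,s_{11}[H]+(t-t^3)H\big).$$
Expanding gives the following, to the precision needed.

| $D$ | $\rho_D$ |
|---|---|
| line missing $Y$ | $(1-t)(t^4+t^3s_1)$ |
| line through one singular point | $(t^2-t^3)s_1$ |
| line through two, averaged over their swap | $t^2s_1$ |
| $E\subset\mathbb F_2$ | $-ts_1$ |
| $E\subset\mathbb F_1$ | $t^4+t^3s_1+(2t^2-t)s_2-s_3$ |
| all fibres of $\mathbb F_1$ together | $t^2s_2+(t-1)s_3+ts_{21}$ |

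The other short curves have $b\ge3$ and contribute nothing. If $D$ misses $Y$, then $\rho_D$ vanishes in degrees at most $1$, because $\Lambda^j\mathbf P^1=\Lambda^{j-1}\mathbf A^1=0$ for $j\ge3$. In the remaining cases, containing such a $D$ has codimension at least $m$. A relation on $D$ then needs two moving points of $Z$, so Lemma 3.1 applies.

## 4. Genus six

A curve of genus six is hyperelliptic, bielliptic, trigonal, a plane quintic, or a quadric section of a unique du Val quintic del Pezzo surface [M].

**Example 4.1.** The hyperelliptic locus has mass $t^4$ [B2]. The bielliptic locus is irreducible of dimension $10$, so it has mass $t^5$ to order $5$.

For curves on a surface $S$, multiply Proposition 3.2 by $H^{-q-1}q^{h^0(\mathcal L)-15}/\big((q-1)\#\operatorname{Aut}(S,\mathcal L)\big)$. The resulting masses are
$$\mathbf P^2:\ t^3,\qquad\mathbb F_0:\ t^2-t^5+(t^2-t^4)s_1,\qquad\mathbb F_2:\ t^3+t^4+t^3s_1.$$

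**Example 4.2.** The du Val quintic del Pezzo surfaces correspond to the partitions of $5$, a part $i>1$ giving a singularity $A_{i-1}$. The component group $\Gamma$ of $\operatorname{Aut}S$ permutes equal parts, and the identity component has $q^\nu(1-t)^Y$ points [CP, V].

Let $\Pi$ be the permutation representation on the parts, so that $S=q^2+q\Pi+1$. The Euler product contributes $1-t^3$ times the $\Gamma$-average of
$$t^\nu(1-t^3)^{-Y}(1-t^2)^\Pi\Big(1+(q\Pi-q-Y)\frac{t-t^3}{1-t^3}\,s_1\Big).$$
The table lists this average and the contribution of the lines.

| type | degree 0 | degree 1 | lines |
|---|---|---|---|
| $1^5$ | $1-t^2$ | $-t^2+2t^4$ | $t^4-t^5+t^3s_1$ |
| $21^3$ | $t-2t^3+t^4+t^5$ | $t-t^2-4t^3+5t^4$ | $2t^5+(t^3+t^4)s_1$ |
| $2^21$ and $31^2$, each | $t^2-2t^4+t^5$ | $t^2-t^3-4t^4$ | $2t^4s_1$ |
| $32$ | $t^3-2t^5$ | $t^3-2t^4$ | 0 |
| $41$ | $t^3-2t^5$ | $t^3-t^4$ | 0 |
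| $5$ | $t^4$ | 0 | 0 |

The last column uses the $\Gamma$-orbits of lines. Type $1^5$ has one orbit, whose permutation representation contains $\Pi-1$ once. Type $21^3$ has two orbits missing $Y$ and one meeting it. Types $2^21$ and $31^2$ each have two orbits meeting $Y$.

Including the triangle term $-t^4s_1$, the total mass is
$$1+t+t^2-t^3-2t^4-t^5+(t-2t^3-t^4)s_1.$$

Adding Examples 4.1 and 4.2 proves (1). ∎

**Remark 4.3.** In degree zero, this confirms the leading terms of the empirical counts for the individual strata in [HKL, Table 1].

## 5. Genus five

### 5.1. Special curves

The hyperelliptic locus has mass $t^3+t^2s_2$ [B2].

By Proposition 3.2, the trigonal locus has mass $t(1+t)(1-t^3)(1+\sum\rho_D)$ times the normalized Euler product
$$1+(1-t^2)s_1+(q+2-2t-2t^2)s_2+(2q+3-5t)s_3+(q-4t)s_{21}.$$
To the precision of (2), this mass is
$$t\big[1+t-t^3+(1+t-t^2)s_1+(q+3-t-3t^2)s_2+(2q+3-4t)s_3+(q+1-4t)s_{21}\big].\tag{5}$$

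### 5.2. Nets of quadrics: at most two singular points

Let $C\subset\mathbf P^4$ be cut out by a random triple $Q$ of quadrics. The remaining curves have mass $\mathbb E[1_{\text{smooth}}\langle C\rangle]$ times
$$q^{33}/(\#\mathrm{GL}_3\,\#\mathrm{PGL}_5)=1+t+3t^2+5t^3+9t^4+\cdots.\tag{6}$$
Let $\Sigma_k$ be the part of this expectation with $\deg Z=k$ in (3).

For $k\le2$ we may average over all $Q$, reduced or not. A multiple line, conic, twisted cubic, rational quartic or elliptic quartic occurs in codimension $7,9,11,13,8$ respectively. A surface occurs in codimension at least $12$, and a threefold in codimension at least $26$. So these triples have order at least $5$, and Lemma 3.1 applies in case of equality.

We project from $Z$. Quadrics take independent values at any three points. So, once the terms of $Q$ involving the coordinates along $Z$ are fixed, the expectation is exactly a product over the target of the projection.

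*No singular point.* Here $\Sigma_0=H^{-q-1}(1+t^3u)^{\mathbf P^4}$.

*One singular point.* Write $Q=x_0A(y)+B(y)$ with $y\in\mathbf P^3$. The matrix $A$ has rank $2$ with probability $\pi=t^2+t^3+t^4-t^5+\cdots$. Smaller rank gives a family of codimension $5$ whose general curve is integral, and this is negligible. Therefore
$$\Sigma_1\equiv-\#\mathbf P^4\cdot t^3\pi\,H^{-q}(1+t^2u)^{q^3+q^2}\big(1+t^3(H^q-1)\big)^{q+1}.$$

*Two singular points.* Let $\epsilon=\mu(Z)=\pm1$ and $z=1+\epsilon$. We count ordered pairs twisted by $\epsilon$, and then take the coefficient of $\epsilon$. Write
$$Q=c\,x_0x_1+x_0A(y)+x_1A'(y)+B(y),\qquad y\in\mathbf P^2.$$

Suppose first that $c\ne0$. Modulo $c$ we have $A=l(y)a$ and $A'=l'(y)a'$, with $l,l'$ linear forms and $a,a'\in\mathbf A^2$. Their vanishing is negligible. The factor at $y$ depends only on the normal form of $Q-B$ as a map $\mathbf A^2\to\mathbf A^3$.

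| condition at $y$ | normal form | factor |
|---|---|---|
| $ll'\neq0$, $a\nparallel a'$ | injective | $1+tu$ |
| $ll'\ne0$, $a\parallel a'$ | $(x_0x_1,x_0+x_1)$ | $1+(t-t^2)(s_2[H]-1)+t^2u$ |
| one of $l,l'$ vanishes | $(x_0x_1,x_1)$ | $1+(t-t^2)u+t^3(H^q-1)$ |
| both vanish | $x_0x_1$ | $1+t^3\big((q-1)(H^{q-\epsilon}-1)+H^{zq-\epsilon}-1\big)$ |

For $l\nparallel l'$, the strata where none, one or both forms vanish have classes $q^2-\epsilon q$, $zq$ and $1$. The points of $Z$ and the normalization of $\langle C\rangle$ supply a further factor $H^{z-q-1}$.

The general case has weight $t^2\big(1+(1+2\epsilon)t+2zt^2\big)$ and expectation
$$1+(z+t)s_1+(q+2+2z)s_2+(\epsilon+zt)s_{11}+\big((2+2z)q+1+6z\big)s_3+(zq+1+4z)s_{21}.$$
The case $a\parallel a'$ has weight $t^3+(1+z)t^4$ and expectation
$$1+zs_1+(2q+2+z)s_2+\epsilon s_{11}+(3+3z)qs_3+(1+2z)qs_{21}.$$
The case $l\parallel l'$ has weight $t^4$ and expectation $1+zs_1+2qs_2+q^2s_3$, so it contributes nothing at our precision. Call the total $\Sigma_2'$.

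If $c=0$, then $C$ contains the line $\ell$ through $Z$. Summed over all lines, this event has weight $t^3(1+t+\cdots)$. The singular points on $\ell$ form the set $T$ of roots of $\det(x_0A+x_1A')$. Outside codimension $3$ in the space of pencils $(A,A')$, the expectation of $\langle C\rangle$ given the pencil is
$$(1+tu)^{\mathbf P^2-T}\big(1+t^2(H^q-1)\big)^T.\tag{7}$$
A $3\times3$ matrix is singular with probability $t+t^2+O(t^4)$. Hence $\mathbb E[\Lambda^2T]=2t+t^2+\cdots$, while $\mathbb E[T\,\Lambda^2T]=1+O(t)$. This case contributes
$$\Sigma_2''\equiv t^4H^q(2+2t+s_1+2qs_2)+t^5H^{2q}.$$

### 5.3. Nets of quadrics: three or more singular points

**Lemma 5.1.** *To the precision of (2),*
$$\Sigma_{\ge3}\equiv-3t^3s_2-2t^3s_{11}-4t^2s_3-t^2s_{21}.$$

*Proof.* Reduced complete intersections form an open substack of the stack of curves. So their singularities deform independently, and the nodal ones are open in the strata of $\overline M_5$.

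A subcurve of degree $e$ and genus $p$ meets the rest in $e+2-2p$ points, and plane cubics do not occur. The reducible curves therefore begin with $\ell+R$ in codimension $3$. In codimension $4$ come a conic plus a sextic, and two elliptic quartics. In codimension $5$ come a twisted cubic plus a quintic, and $\ell+\ell'+R$. We divide the pairs $(C,Z)$ into three groups.

(i) *The curve contains a line $\ell$, and at most one point of $Z$ is off $\ell$, this point not lying on a second line.*

Suppose that $Z\subset\ell$, so that $Z=T$. The number of pencils with a given squarefree determinant is proportional to $(1-t)^{-T}$, since the stabilizer is a torus. Hence $\mathbb E[\Lambda^3T]=O(t^3)$ and $\mathbb E[T\,\Lambda^3T]=O(t)$. In (7), $T$ first enters at order two, and does so linearly. So this case is negligible.

Suppose that one point is off $\ell$. The residual curve projects to $\det(A,A',B)=0$, a random plane quartic through a fixed scheme of length three. A double point and the marked points impose independent conditions unless they force this quartic to be reducible, which has codimension $3$. So the extra point gives a factor $-t$, whose next correction does not depend on $T$. Since $\mathbb E[\Lambda^2T-\Lambda^3T]=2t+\cdots$, the contribution is $-2t^5H^q$.

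(ii) *The curve is integral with three nodes, or has two smooth components meeting in four nodes.*

Fix the normalization, and let $V$ be its first cohomology. The nodes are points of a surface $X=q^2-qV+\cdots$, namely the symmetric square of the normalization or the product of its two components. They must avoid the divisors where two branches coincide.

They must also avoid the curves that are not complete intersections. By Bézout's theorem, these are hyperelliptic or lie on a cubic scroll. In codimension one, this means that the gluing is compatible with a $g^1_3$ on the normalization, or with the $g^1_2$ on the sextic. Each excluded divisor is irreducible and stable under a transposition of $Z$, so we may ignore them all.

The sum of $\mu(Z)$ in degree three is now
$$-\Lambda^3X=-q^4\operatorname{Sym}^2V+O(q^{9/2}),$$
which saves a factor $q$ on the trivial bound. In degree four the saving is $q^{3/2}$.

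Terms of $\langle C\rangle$ that depend on a node are negligible. Singling out the node costs a factor $q$, and two other points of $Z$ can still be transposed. (For integral curves, one factor $q^{1/2}$ comes from the weight and the other from summing the character that swaps the branches.)

So only the top-weight part of $\langle C\rangle$ matters. For the reducible curves it is $\sum(\pm q)^ns_n$, and $\operatorname{Sym}^2V$ averages to zero. For the integral curves it is $H^{-V}$, which contains $\operatorname{Sym}^2V$ in even degree only at $s_{11}$. Summing over $M_2$ gives $-t^3s_{11}$.

(iii) *All other pairs.*

For an integral curve, $\langle C\rangle$ is $O(q^{n/2})$ in degree $n$. So only codimension $4$ matters, where there are four nodes, or two nodes and a cusp. Two nodes in $Z$ can then be transposed, and the leading terms cancel.

The remaining reducible pairs have codimension at least $5$. Lemma 3.1 applies to all of them except the triangle on $\ell+\ell'+R$. That contributes the average of $-\epsilon t^5H^{(1+\epsilon)q}$, which to our precision is $-t^3(s_2+s_{11})-t^2(2s_3+s_{21})$.

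Adding the three contributions proves the lemma. ∎

### 5.4. Proof of Theorem 1.2

Expanding the formulas above gives the following table. The coefficient of $s_{111}$ is negligible throughout.

| | $\Sigma_0$ | $-\Sigma_1$ | $\Sigma_2'$ | $\Sigma_2''$ | $-\Sigma_{\ge3}$ |
|---|---|---|---|---|---|
| $1$ | $1$ | $t+2t^2+3t^3+2t^4$ | $2t^3+3t^4$ | $2t^4$ | $0$ |
| $s_1$ | $t+t^2+t^3$ | $t+3t^2+6t^3$ | $t^2+4t^3$ | $2t^3$ | $0$ |
| $s_2$ | $q+1+t+t^2+t^3$ | $1+5t+10t^2+14t^3$ | $4t^2+15t^3$ | $2t^2+8t^3$ | $3t^3$ |
| $s_{11}$ | $t^3$ | $t^2+3t^3$ | $t^2+3t^3$ | $2t^3$ | $2t^3$ |
| $s_3$ | $q+2+3t+3t^2$ | $3+12t+24t^2$ | $2t+19t^2$ | $2t+9t^2$ | $4t^2$ |
| $s_{21}$ | $1+2t+2t^2$ | $1+5t+12t^2$ | $t+9t^2$ | $5t^2$ | $t^2$ |

Summing the $\Sigma$'s and multiplying by (6), we find that the smooth complete intersections have mass
$$1-t^3-t^2s_1+(q+1-t-2t^2+t^3)s_2+t^3s_{11}+(q-3t)s_3+(t^2-2t)s_{21}.$$
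Adding (5) and the hyperelliptic mass gives (2). Together with Section 4, this proves Theorem 1.2, and hence Theorem 1.1. ∎
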